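\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\rd}{{\mathbb R}^{2}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\begin{center}
{\LARGE \bf A Short Proof that Perturbations of\\[1mm]
Constant Sign Destroy the Landau Levels}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klopp and Raikov proved that no Landau level is an eigenvalue of the
Landau Hamiltonian perturbed by a potential which has constant sign,
is bounded away from zero on a disk, and is smaller than the spectral
gap. We derive their theorem from a single norm inequality at the
midpoint of the gap. We also shorten their construction of a
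sign-changing counterexample, and obtain one smooth compactly supported
potential under which all the Landau levels remain infinitely degenerate.
\end{abstract}

{\bf AMS 2020 Mathematics Subject Classification:} 35J10, 81Q10, 47A55

\medskip

{\bf Keywords:} Landau Hamiltonian, spectral gaps, unique continuation

\section{Introduction. Main results}

This note concerns the question whether the eigenvalues of the Landau
Hamiltonian survive the addition of an electric potential. Klopp and
Raikov \cite{kr} showed that the answer depends on whether the potential
changes sign. We give simpler proofs of their main result
(Theorem~\ref{th1}) and of a stronger form of the example which
complements it (Theorem~\ref{th2}).

For $b>0$, consider in $L^2(\rd)$ the operator
$$
H_0:=\left(-i\frac{\partial}{\partial x}+\frac{by}{2}\right)^2
+\left(-i\frac{\partial}{\partial y}-\frac{bx}{2}\right)^2-b .
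$$
We take for granted two classical facts (see \cite{ahs}): $H_0$ is
essentially self-adjoint on $C_0^\infty(\rd)$, and its spectrum is the set
of {\em Landau levels} $2bq$, $q\in\N:=\{0,1,2,\ldots\}$. For
$V\in L^\infty(\rd;\R)$ put $H_\pm:=H_0\pm V$. The hypotheses on $V$ are
\begin{equation}\label{pos}
V\geq c\chi ,
\end{equation}
with $c>0$ and $\chi$ the characteristic function of an open disk, and
\begin{equation}\label{small}
\|V\|_{\infty}<2b .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{kr}}]\label{th1}
Let $q\in\N$, and let $V\in L^\infty(\rd;\R)$ satisfy \eqref{pos}.\\
(i) If $q=0$, or if \eqref{small} holds, then $\Ker(H_+-2bq)=\{0\}$.\\
(ii) If \eqref{small} holds, then $\Ker(H_--2bq)=\{0\}$.
\end{theorem}

\noindent Section~2 is devoted to the proof. A remark at its end
treats the borderline case $\|V\|_\infty=2b$.

The original argument splits an eigenfunction into two spectral
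components and eliminates one of them by inverting a compression of the
perturbed operator. The resulting Schur complement reduces the problem to
the injectivity of a Toeplitz operator, which is read off from the
explicit eigenvalues computed in \cite{rw}. The cases of $H_+$ with $q=0$,
$H_+$ with $q\geq1$, and $H_-$ are handled separately. The only other
approach we know of is that of Behrndt, Holzmann, Lotoreichik and Raikov
\cite{bhlr}. It is designed for $\delta$-interactions, also passes through
Toeplitz operators, and gives a less explicit threshold than $2b$. The
proof below needs no spectral projections, inverses, Toeplitz operators or
special functions. One inequality, the same in all three cases, shows that
an eigenfunction $u$ satisfies $Vu=0$, and the identity theorem for
holomorphic functions then gives $u=0$.

The ingredients are old, and our contribution to Theorem~\ref{th1} is the
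observation that they suffice. Shifting an operator to the midpoint of a
gap is a standard device for nonresonant semilinear equations
\cite{d,m}, and an equivalent inequality is basic to the work of Brezis
and Nirenberg \cite{bn}. In the same field, unique continuation is the
usual way to exclude the endpoint of a gap \cite{mw,fg}. For the
persistence of open gaps under semidefinite perturbations, see
\cite[Proposition 2.1]{s}.

Without the sign condition, the conclusion of Theorem~\ref{th1} can fail
at all levels at once.

\begin{theorem}\label{th2}
For every $\varepsilon>0$ there is a radial, sign-changing potential
$V\in C_0^\infty(\rd;\R)$ with $\|V\|_\infty\leq\varepsilon$ such that
$$
\dim\Ker(H_0+V-2bq)=\infty\quad\text{for all } q\in\N .
$$
\end{theorem}

\noindent This contains \cite[Theorem 2]{kr}, where $V$ is bounded,
compactly supported, and depends on $q$; it is remarked there that all $q$
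can be treated together if compact support is given up. Periodic
potentials which preserve a given level $q\geq1$ have been constructed by
Danilov \cite{da}. We prove Theorem~\ref{th2} in Section~3. From \cite{kr}
we keep the idea of using concentric annuli, each of which controls one
angular momentum. We replace the estimates of an infinite Jacobi matrix
and the inverse mapping theorem by an inductive choice of parameters and
a fixed point in the Hilbert cube.

\section{Proof of Theorem \ref{th1}}

We need the following well-known unique continuation property. It is a
consequence of analytic elliptic regularity, but a direct proof is short.

\begin{lemma}\label{l1}
If $u\in\Ker(H_0-2bq)$ vanishes on an open disk, then $u=0$.
\end{lemma}

\begin{proof}
Write $z=x+iy$, and introduce the usual ladder operators
$$
a:=2\partial_{\bar z}+\frac{bz}{2}
=2e^{-b|z|^2/4}\,\partial_{\bar z}\,e^{b|z|^2/4},
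\qquad a^*:=-2\partial_z+\frac{b\bar z}{2}.
$$
As differential expressions, $a^*a=H_0$ and $aa^*=H_0+2b$, so
$H_0a=a(H_0-2b)$. We use induction on $q\geq-1$, the case $q=-1$ being
trivial since $H_0\geq0$. Let $q\geq0$. Then
$\|au\|^2=\langle H_0u,u\rangle<\infty$, and $H_0au=2b(q-1)au$ in the sense
of distributions. As $C_0^\infty(\rd)$ is a core for $H_0$, this means that
$au\in\Ker(H_0-2b(q-1))$. Since $au$ also vanishes on the disk, $au=0$ by
the induction hypothesis. Thus $e^{b|z|^2/4}u$ is an entire function which
vanishes on a disk, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $A:=\pm(H_0-2bq)$, so that $H_\pm-2bq=\pm(A+V)$. There is $d>0$ with
$$
\|V\|_\infty<2d,\qquad \sigma(A)\cap(-2d,0)=\emptyset .
$$
Indeed, under \eqref{small} take $d=b$, since
$\sigma(A)\subset2b{\mathbb Z}$. In the remaining case $A=H_0\geq0$, take
$d=\|V\|_\infty$.

Let $(A+V)u=0$. The point $-d$ lies at distance at least $d$ from
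$\sigma(A)$, so
\begin{equation}\label{key}
d\,\|u\|\leq\|(A+d)u\|=\|(d-V)u\| .
\end{equation}
Squaring, we get
\begin{equation}\label{int}
\int_{\rd}V(2d-V)\,|u|^2\,dx\,dy\leq0 .
\end{equation}
Since $0\leq V<2d$, it follows that $Vu=0$. Hence $Au=0$, and $u$ vanishes
on the disk in \eqref{pos}. By Lemma~\ref{l1}, $u=0$.
\end{proof}

\begin{remark}
The same argument gives $\Ker(H_\pm-2bq)=\{0\}$ whenever $0\leq V\leq2b$,
apart from the obvious exceptions $V\equiv0$ and $V\equiv2b$. First,
Lemma~\ref{l1} and its proof remain valid with any set of positive measure
in place of the disk, because the gradient of $u\in H^1_{\rm loc}(\rd)$
vanishes almost everywhere on $\{u=0\}$ \cite[Lemma 7.7]{gt}. Next, with
$d=b$, \eqref{int} gives $V(2b-V)u=0$, and hence equality in \eqref{key}.
Therefore $u=u_0+u_1$ with $Au_0=0$ and $Au_1=-2bu_1$. The equation now
reads $Vu=2bu_1$, or equivalently $(2b-V)u=2bu_0$. Thus
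$Vu_0=(2b-V)u_1=0$, and the lemma yields $u_0=u_1=0$.
\end{remark}

\section{Proof of Theorem \ref{th2}}

For $m\in\N$, let ${\mathcal H}_m\subset L^2(\rd)$ consist of the functions
of the form $f(\varrho)e^{im\phi}$ in polar coordinates. These subspaces
are mutually orthogonal, and they reduce $H_0$ and every radial potential.
In ${\mathcal H}_m$ each $2bq$, $q\in\N$, is a simple eigenvalue of $H_0$,
with normalized eigenfunction (see \cite{ahs,rw})
\begin{equation}\label{phi}
\varphi_{q,m}=C_{q,m}\,z^m\,p_{q,m}\!\left(\frac{b|z|^2}{2}\right)
e^{-b|z|^2/4},\qquad
p_{q,m}(s):=\sum_{l=0}^q\binom{q}{l}\frac{m!\,(-s)^l}{(m+l)!},
\end{equation}
where $C_{q,m}>0$. The polynomial $p_{q,m}$ is a multiple of the Laguerre
polynomial $L_q^{(m)}$. For fixed $q$ it tends to $1$ locally uniformly as
$m\to\infty$.

The standard Feshbach--Schur reduction leaves one scalar equation in each
${\mathcal H}_m$.

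\begin{lemma}\label{l2}
Let $q,m\in\N$ and $\varphi:=\varphi_{q,m}$. On the real radial potentials
with $\|V\|_\infty\leq b/2$ there is a real function $F=F_{q,m}$, continuous
in the $L^\infty$ norm, such that
\begin{equation}\label{F}
|F(V)-\langle V\varphi,\varphi\rangle|
\leq\tfrac13\langle|V|\varphi,\varphi\rangle ,
\end{equation}
and $F(V)=0$ implies $\Ker(H_0+V-2bq)\cap{\mathcal H}_m\neq\{0\}$.
\end{lemma}

\begin{proof}
We work in ${\mathcal H}_m$. Let $R$ be the inverse of $H_0-2bq$ on
$\varphi^\perp$, extended by $R\varphi=0$. Then $R=R^*$, $\|R\|\leq1/(2b)$,
and $\|RV\|\leq1/4$. Set $u:=(I+RV)^{-1}\varphi\neq0$ and
$$
F(V):=\langle Vu,\varphi\rangle
=\sum_{n=0}^\infty(-1)^n\langle V(RV)^n\varphi,\varphi\rangle .
$$
The terms of this series are real and continuous in $V$. For $n\geq1$, the
modulus of the $n$-th term is at most
$(2b)^{-1}4^{1-n}\|V\varphi\|^2\leq4^{-n}\langle|V|\varphi,\varphi\rangle$.
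This proves the continuity of $F$, and \eqref{F}. Finally,
$u=\varphi-RVu$ lies in $D(H_0)$, and
$(H_0-2bq)u=-Vu+\langle Vu,\varphi\rangle\varphi$. In other words,
$(H_0+V-2bq)u=F(V)\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $\varepsilon\leq b/2$. Fix a sequence $(q_j)_{j\geq1}$ which
takes every value in $\N$ infinitely often, and radii $0<r_0<r_1<\cdots<1$.
We choose inductively radial functions $\theta_j\geq0$,
$\theta_j\not\equiv0$, in $C_0^\infty(\{r_j<|z|<r_{j+1}\})$, $j\geq0$, and
integers $0<m_1<m_2<\cdots$. For $j\geq1$ we write
$$
\varphi_j:=\varphi_{q_j,m_j},\qquad F_j:=F_{q_j,m_j},\qquad
c_j:=\langle\theta_j\varphi_j,\varphi_j\rangle>0 .
$$
Start with any $\theta_0$ such that $\|\theta_0\|_\infty\leq\varepsilon$.
At step $j\geq1$, first take $\theta_j$ so small that
\begin{equation}\label{outer}
\|\theta_j\|_{C^j}\leq2^{-j}\min\{\varepsilon,c_1,\ldots,c_{j-1}\},
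\end{equation}
and then take $m_j$ so large that
\begin{equation}\label{inner}
\sum_{0\leq i<j}\langle\theta_i\varphi_j,\varphi_j\rangle\leq c_j/4 .
\end{equation}
The second choice is possible because the $\theta_i$ with $i<j$ are
supported in $\{|z|\leq r_j\}$, while $\theta_j$ is supported in
$\{|z|\geq r\}$ for some $r>r_j$. By \eqref{phi}, the left side of
\eqref{inner} divided by $c_j$ is therefore $O((r_j/r)^{2m_j})$ as
$m_j\to\infty$.

As the supports are disjoint, \eqref{outer} gives
$\sum_{i>j}\theta_i\leq c_j/4$ for $j\geq1$. Together with \eqref{inner},
this yields
\begin{equation}\label{dom}
\sum_{i\neq j}\langle\theta_i\varphi_j,\varphi_j\rangle\leq c_j/2,
\qquad j\geq1 .
\end{equation}

Let $Q:=\prod_{j\geq1}[-1,1]$ carry the product topology, and set
$$
V_t:=\theta_0+\sum_{j\geq1}t_j\theta_j,\qquad t\in Q .
$$
By \eqref{outer}, $V_t\in C_0^\infty(\rd;\R)$,
$\|V_t\|_\infty\leq\varepsilon$, and $t\mapsto V_t$ is continuous from $Q$
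to $L^\infty(\rd)$. By \eqref{F} and \eqref{dom},
$$
|F_j(V_t)-t_jc_j|\leq\frac{c_j}{2}+\frac13\cdot\frac{3c_j}{2}=c_j .
$$
Hence $t\mapsto\bigl(t_j-F_j(V_t)/c_j\bigr)_{j\geq1}$ maps $Q$ continuously
into itself. By the Schauder--Tychonoff theorem, a continuous self-map of
a non-empty compact convex subset of a locally convex space has a fixed
point \cite[Theorem V.19]{rs}. So there is $t\in Q$ with $F_j(V_t)=0$ for
all $j\geq1$.

Take $V:=V_t$. By Lemma~\ref{l2}, $\Ker(H_0+V-2bq)$ meets
${\mathcal H}_{m_j}$ non-trivially whenever $q_j=q$, so it is
infinite-dimensional for every $q$. Finally, $V$ is positive on some disk,
since $V=\theta_0$ on the support of $\theta_0$. By Theorem~\ref{th1}, it
must also take negative values.
\end{proof}

\end{document}
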